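\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Symmetry without the Dirichlet problem]
{Symmetry of $H$-surfaces in $\hd\times\R$, $|H|\leq 1/2$, spanning one or two
horizontal curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Nelli, Sa Earp, Santos and
Toubiana on the symmetries of a compact $H$-surface in $\hd\times\R$,
$|H|\leq\frac12$, spanning one horizontal curve, or two parallel ones, of
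curvature greater than one. The proof rests on the maximum principle and the
divergence theorem. It uses no existence theorem for graphs, no a priori
estimate and no rotational barrier.
\end{abstract}

\maketitle

\section{Introduction}

Must a compact surface of constant mean curvature $H$ be as symmetric as its
boundary? In $\hd\times\R$, for $|H|\leq 1/2$ and horizontal boundary curves of
curvature greater than one, B. Nelli, R. Sa Earp, W. Santos and E. Toubiana
gave two positive answers (\cite{NSST}, Theorems 2.2 and 3.1). An immersed
surface spanning one curve is a vertical graph. An embedded surface spanning a
curve and a vertical translate of it, at distance at least $\pi$, lies between
their slices and has their planes of symmetry. Here we prove both statements in
a simpler way (Theorems \ref{one} and \ref{two}).

Let us review the earlier work. In Euclidean space, surfaces bounded by a circle
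were studied by F. Brito and R. Sa Earp (\cite{BrS}), and by the same authors
with W. Meeks and H. Rosenberg (\cite{BMRS}). J. Ripoll found conditions under
which an embedded surface that is a graph near its boundary is a global graph
(\cite{Ri}). For hyperbolic space, see the work of L. Barbosa and R. Sa Earp
(\cite{BaS}).

The proof in \cite{NSST} begins by constructing an $H$-graph with the given
boundary curve, a result credited there to L. Hauswirth, H. Rosenberg and
J. Spruck. This requires rotational barriers, Spruck's gradient estimate
(\cite{Sp}), Schauder theory and the continuity method. For one curve, the
surface is then trapped between the graph and its mirror image, and their fluxes
are compared. For two curves, the graphs and the family of catenoids, whose
heights are shown to tend to $\pi$, prepare the ground for Alexandrov
reflection. P. B\'erard and R. Sa Earp extended these results to
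$\mathbb H^n\times\R$, again with rotational barriers (\cite{BeS}). R. L\'opez
used the same comparison with a graph in the space Sol (\cite{Lo}).

We now describe our argument. Two explicit functions replace all the barriers.
In the half-plane model, $1/y$ is subharmonic on the surface $M$, which confines
$M$ to the cylinder over its boundary. For two curves, a maximum point of
$(\cos t)/y$ determines the direction of the mean curvature vector, and this
accounts for the number $\pi$.

The main point is that no graph has to be constructed, because $M$ can be
compared with itself. We move $M$ by horizontal isometries, raise each copy in
proportion to its displacement, and take the lower envelope of the copies. This
is a Lipschitz supersolution of the mean curvature equation. Near the boundary
it agrees with $M$, so it has the flux of a solution. It is therefore a
solution, and by the maximum principle its graph is $M$.

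Several ingredients are borrowed. Exploiting the equality of fluxes is the idea
of \cite{NSST} and its predecessors. The envelope is a variant of the infimal
convolution of viscosity theory (\cite{JLS}), which V. Julin and P. Juutinen
used to produce weak supersolutions without solving a Dirichlet problem
(\cite{JJ}); see also \cite{OS} for the mean curvature equation. The level sets
of $(\cos t)/y$ are the parabolic catenoids of B. Daniel and L. Hauswirth
(\cite{Da}, \cite{Ha}). Finally, like \cite{NSST}, we use Alexandrov reflection
for two curves. We follow R. Schoen (\cite{Sc}) and phrase it with midpoints of
chords, as in \cite{KKS} and \cite[Proposition 8.4]{Bi}.

Section \ref{S.one} treats one boundary curve and Section \ref{S.two} treats
two. A short Appendix identifies the surfaces obtained when the curves are
circles. We do not discuss the independent result of \cite{NSST} on asymptotic
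boundaries.

\section{$H$-surfaces spanning one curve of curvature greater than one}
\label{S.one}

Throughout, surfaces are connected, smooth in the interior and $C^2$ up to the
boundary, and $\partial M$ is mapped diffeomorphically onto the boundary curves.
We write $M^\circ=M\setminus\partial M$. We use the strong maximum principle and
Hopf's boundary lemma for linear elliptic operators (\cite{GT}, Theorem 3.5 and
Lemma 3.4): a nonconstant subsolution has no interior maximum, and its normal
derivative is nonzero at a boundary maximum.

Let $z=x+iy$, $y>0$, be the coordinate of a half-plane model of $\hd$, and let
$t$ be the height in $\hd\times\R$. Let $M$ have unit normal $N$ and mean
curvature vector $HN$, and put $\nu=\langle N,\partial_t\rangle$ and
$n=\langle N,y\partial_y\rangle$. The Laplacian on $M$ of an ambient function
$f$ is the trace on $TM$ of its Hessian, plus $2H\,N(f)$. The Hessians of $t$
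and $-\log y$ are $0$ and $dx^2/y^2$. Hence
\begin{equation}\label{lap}
\Delta t=2H\nu,\qquad \Delta(-\log y)=n^2+\nu^2-2Hn .
\end{equation}
As $|\nabla\log y|^2=1-n^2$ on $M$, we get
\begin{equation}\label{sub}
\Delta\frac1y=\frac{1+\nu^2-2Hn}{y}\geq0\qquad\text{if } |H|\leq\frac12 .
\end{equation}

From now on $C\subset\hd$ is a $C^{2,\alpha}$ Jordan curve of curvature greater
than one, and $\Omega$ is the domain it bounds. The hyperbolic and Euclidean
curvatures with respect to a Euclidean unit normal $m$ are related by
$\kappa=y\kappa_e+dy(m)$. So $\kappa>1$ gives $\kappa_e>0$: \emph{in every
half-plane model, $C$ is a strictly convex Euclidean curve.}

\begin{lemma}{\bf (Cylinder Lemma)}\label{cyl}
Let $M$ be a compact immersed $H$-surface, $|H|\leq1/2$, whose boundary consists
of one or more curves $C\times\{\mathrm{const}\}$. Then $M^\circ$ lies in
$\Omega\times\R$, and $\nu\neq0$ on $\partial M$. Over a neighborhood of $C$ in
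$\ov\Omega$, the surface consists of one $C^2$ graph for each boundary curve.
\end{lemma}

{\bf Proof.}
Fix $c\in C$ and choose the model so that the inner normal of $C$ at $c$ has the
direction of $\partial_y$. By convexity, $y\geq y(c)$ on $\partial M$. By
\eqref{sub}, $y>y(c)$ on $M^\circ$, and the inner conormal derivative of $y$ is
positive at the boundary points over $c$. So the projection $z:M\to\hd$ has
invertible differential at these points, and $z(M^\circ)$ meets $\Omega$ and
misses $c$. As $c$ is arbitrary and $M^\circ$ is connected,
$z(M^\circ)\subset\Omega$. The last assertion follows from the inverse function
theorem and compactness, since $z^{-1}(C)=\partial M$. \qed

\medskip

For a function $u$ on a domain of $\hd$, put
$Tu=\nabla u/\sqrt{1+|\nabla u|^2}$, in the hyperbolic metric. The graph of $u$
has mean curvature $H$ for the upward normal exactly when $\dv Tu=2H$. Since
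$\sqrt{1+|\xi|^2}$ is strictly convex in $\xi$,
\begin{equation}\label{mono}
\langle Tu-Tv,\nabla u-\nabla v\rangle>0
\quad\text{wherever }\nabla u\neq\nabla v .
\end{equation}
For Lipschitz $u$ we take $\dv Tu$ in the sense of distributions. The classical
proofs of the comparison principles allow one of the two functions to be
Lipschitz, as we now recall.

\begin{lemma}\label{comp}
Let $B\subset\hd$ be a bounded domain, $u$ a Lipschitz function on $\ov B$ with
$\dv Tu=2H$, and $v\in C^2(\ov B)$ with $\dv Tv\leq2H$.
\begin{enumerate}
\item[(a)] The maximum of $u-v$ is attained on $\partial B$.
\item[(b)] If $v\geq u$, with equality at a point of $B$, then $v\equiv u$.
\end{enumerate}
\end{lemma}

{\bf Proof.}
For (a), test $\dv(Tu-Tv)\geq0$ with $(u-v-b)^+$, where
$b>\max_{\partial B}(u-v)$. By \eqref{mono} this test function vanishes.

For (b), suppose $v\not\equiv u$. Take a closed Euclidean disk in $B$, with
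center $z_1$, on which $v>u$ except at one boundary point $z_0$. Put
$h=e^{-k|z-z_1|^2}-e^{-k|z_0-z_1|^2}$. For large $k$, the linearization of
$\dv T$ at $v$, applied to $h$, is positive on a small closed disk $B'$ centered
at $z_0$. For small $\var>0$, the function $\varphi=v-\var h$ then satisfies
$\dv T\varphi\leq2H$ in $B'$, $\varphi>u$ on $\partial B'$ and
$\varphi(z_0)=u(z_0)$. This contradicts (a). \qed

\medskip

We also need the familiar principle that an infimum of supersolutions is a
supersolution.

\begin{lemma}{\bf (Envelope Lemma)}\label{env}
Let $B\subset\hd$ be a disk and $\mathcal F$ a nonempty bounded subset of
$C^2(\ov B)$, with $\dv Tv\leq2H$ for all $v\in\mathcal F$. Then the Lipschitz
function $u=\inf\mathcal F$ satisfies $\dv Tu\leq2H$.
\end{lemma}

{\bf Proof.}
Let $v_1,v_2,\dots$ be uniformly dense in $\mathcal F$. For $k\geq1$ put
$$
V_k=\sum_{i\leq k}\theta_i\,Tv_i,\qquad
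\theta_i=e^{-kv_i}\Big/\sum_{j\leq k}e^{-kv_j}.
$$
Since $\nabla\theta_i=-k\sum_j\theta_i\theta_j(\nabla v_i-\nabla v_j)$,
inequality \eqref{mono} gives
$$
\dv V_k=\sum_i\theta_i\dv Tv_i-\frac k2\sum_{i,j}\theta_i\theta_j
\langle Tv_i-Tv_j,\nabla v_i-\nabla v_j\rangle\leq2H .
$$
As $|V_k|\leq1$, it is enough to show that $V_k(z)\to Tu(z)$ at each point $z$
where $u$ is differentiable. Given $\var>0$, there is $\delta>0$ such that
$|Tv(z)-Tu(z)|<\var$ whenever $v\in\mathcal F$ and $v(z)<u(z)+2\delta$.
Otherwise the Arzel\`a--Ascoli theorem would give a $C^1$ function touching $u$
from above at $z$ with a different gradient. Some $v_j(z)$ is less than
$u(z)+\delta$. So, for $k\geq j$, the indices with $v_i(z)\geq u(z)+2\delta$
have total weight at most $ke^{-k\delta}$, which tends to $0$. \qed

\begin{theorem}[\cite{NSST}, Theorem 2.2]\label{one}
A compact immersed surface $M$ with boundary $C\times\{0\}$ and constant mean
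curvature $H\in(0,\frac12]$ is a vertical graph over $\ov\Omega$. Up to
reflection in $\{t=0\}$, it is the graph of the unique solution of
\begin{equation}\label{dir}
\dv Tu=2H\ \text{ in }\Omega,\qquad u=0\ \text{ on }C .
\end{equation}
Hence $M$ is a disk, invariant under every isometry of $\hd$ that preserves $C$.
When $C$ is a circle, $M$ lies on an entire rotational $H$-graph.
\end{theorem}

{\bf Proof.}
Write $(z_p,t_p)$ for the image of $p\in M$. After a reflection in $\{t=0\}$,
Lemma \ref{cyl} allows us to assume that $\nu>0$ on $\partial M$. Over a
neighborhood of $C$, the surface is the graph of a single $C^2$ function $u_0$,
with $\dv Tu_0=2H$. Fix a closed collar $A$ of $C$ inside this neighborhood.
There is $K>0$ such that
\begin{equation}\label{K}
|t_p-u_0(z)|\leq K|z_p-z|\qquad\text{for all }p\in M,\ z\in A .
\end{equation}
Indeed, $t_p=u_0(z_p)$ when $z_p$ is close to $A$, and $t$ is bounded on $M$.

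The projection $M\to\ov\Omega$ has degree one, so it is onto, and its Jacobian
is $\nu$. Let $e$ be the outer unit normal of $\Omega$. The outer conormal
derivative of $t$ along $\partial M$ is $\langle Tu_0,e\rangle$, so
\begin{equation}\label{flux}
\int_C\langle Tu_0,e\rangle=\int_M\Delta t=2H\int_M\nu
=2H\,\mathrm{Area}(\Omega).
\end{equation}

\smallskip
\emph{The envelope.}
For an isometry $g(\zeta)=\beta\zeta+\gamma$ of $\hd$, with $\beta>0$ and
$\gamma\in\R$, put $|g|=|\beta-1|+|\gamma|$. Let $M_g$ be the congruent copy
$p\mapsto(g(z_p),\,t_p+L|g|)$ of $M$, where $L>0$ is chosen below. Given
$p\in M$ and $z\in\ov\Omega$, exactly one such isometry $g_{p,z}$ sends $z_p$ to
$z$. So the lower envelope of the surfaces $M_g$ over $\ov\Omega$ is
$$
u(z)=\min_{p\in M}\big(t_p+L|g_{p,z}|\big).
$$
Since $z-z_p=(\beta-1)z_p+\gamma$, the number $|g_{p,z}|$ is the $\ell^1$ norm
of $z-z_p$ in the real basis $\{z_p,1\}$. These norms are equivalent to the
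Euclidean norm, uniformly in $p$. Therefore $u$ is Lipschitz, and we can fix $L$
so that $L|g_{p,z}|\geq2K|z-z_p|$. By \eqref{K}, $u=u_0$ on $A$.

We claim that \emph{if $p$ attains the minimum for some $z\in\Omega$, then
$p\in M^\circ$ and $\nu(p)\neq0$.} Suppose $p\in\partial M$, and take $q\in M$
over $z$. By \eqref{K}, applied to $q$ and $z_p\in C$,
$$
u(z)\leq t_q\leq K|z-z_p|<L|g_{p,z}|=u(z),
$$
which is absurd. Next, with $g=g_{p,z}$, for all $q$ near $p$ we have
$$
t_q-t_p\geq u(g(z_q))-u(g(z_p))\geq-\mathrm{const}\cdot|z_q-z_p| .
$$
So $-\partial_t$ is not tangent to $M$ at $p$, and the claim holds.

\smallskip
\emph{The envelope is a solution.}
As $z$ ranges over a compact neighborhood of a point $z_0$ in $\Omega$, the
minimizing points $p$ form a compact subset of $M^\circ\cap\{\nu\neq0\}$. Hence,
for some small $r>0$, each of them has a neighborhood in $M$ that is a graph
over the closed hyperbolic disk of radius $2r$ about $z_p$, with uniform $C^2$
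bounds. Let $B$ be the disk of radius $r$ about $z_0$. For $z\in\ov B$ and a
minimizing $p$, the corresponding piece of $M_{g_{p,z}}$ contains the graph of a
function $v$ on $\ov B$ with
$$
v\geq u,\qquad v(z)=u(z),\qquad \dv Tv=\pm2H\leq2H .
$$
These functions are bounded in $C^2(\ov B)$ and their infimum is $u$. By Lemma
\ref{env}, $\mu=2H-\dv Tu$ is a nonnegative distribution in $\Omega$.

Let $\chi\geq0$ be any test function in $\Omega$ equal to $1$ on
$\Omega\setminus A$. Since $u=u_0$ on $A$, the divergence theorem and
\eqref{flux} give
$$
\mu(\chi)=\int_\Omega\big(2H\chi+\langle Tu,\nabla\chi\rangle\big)
=2H\,\mathrm{Area}(\Omega)-\int_A\dv\big((1-\chi)Tu_0\big)=0 .
$$
Thus $\mu=0$, that is, $\dv Tu=2H$ in $\Omega$.

\smallskip
\emph{The envelope is $M$.}
The set $S=\{p\in M^\circ: t_p=u(z_p)\}$ is nonempty and closed in $M^\circ$. A
point $p\in S$ attains the minimum for $z=z_p$, so $\nu(p)\neq0$. Near $p$, the
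surface is then the graph of a function $v\geq u$ with $v(z_p)=u(z_p)$ and
$\dv Tv\leq2H$. By Lemma \ref{comp}(b), $v=u$ near $z_p$. Hence $S$ is open, and
$S=M^\circ$. The projection $M^\circ\to\Omega$ is now a proper local
diffeomorphism with one sheet near $C$, hence a diffeomorphism. So $M$ is the
graph of $u$.

By Lemma \ref{comp}(a), problem \eqref{dir} has no other solution. In particular
$u\circ g=u$ for every isometry $g$ of $\hd$ that preserves $C$. If $C$ is a
circle, then $u$ is radial and Proposition \ref{rot}(a) applies. \qed

\begin{remark}
{\rm In showing that $M$ is a graph, we used the bounds on $H$ and on the
curvature of $C$ only through Lemma \ref{cyl}. So the conclusion holds for any
$H>0$ and any $C^2$ Jordan curve, provided $M^\circ$ lies in $\Omega\times\R$
and $\nu\neq0$ on $\partial M$.}
\end{remark}

\section{$H$-surfaces spanning two parallel curves of curvature greater than
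one}\label{S.two}

We first put Alexandrov reflection in a form that covers both horizontal and
vertical mirrors. Write $\hd\times\R=Y\times\R$, with coordinates $(w,s)$, in
one of two ways:
$$
w=z,\quad s=t,\qquad\text{or}\qquad w=(\arg z,t),\quad s=\log|z| .
$$
In both cases the maps $\sigma_\lambda(w,s)=(w,2\lambda-s)$ are isometric
reflections. We call the curves $\{w\}\times\R$ \emph{lines}.

\begin{lemma}{\bf (Reflection Lemma)}\label{refl}
Let $M$ be a compact embedded $H$-surface with $\partial M\neq\emptyset$. Assume
the following.
\begin{enumerate}
\item[(i)] There are an open set $D\subset Y$ and a bounded open set
$W\subset D\times\R$, lying on one side of $M^\circ$, such that
$$M\cap(D\times\R)=\partial W\cap(D\times\R)=M^\circ .$$
\item[(ii)] If $(w,s)\in\partial M$, the line through it meets $M$ exactly at
$(w,\pm s)$, and does so transversally if $s\neq0$.
\end{enumerate}
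Then $\sigma_0(M)=M$.
\end{lemma}

{\bf Proof.}
A \emph{chord} is a pair of distinct points $p,q\in M$ on one line, and its
\emph{level} is $(s(p)+s(q))/2$. Every line through $W$ carries a chord with
ends in $M^\circ$. Let $\lambda$ be the supremum of the absolute values of the
levels. Changing $s$ into $-s$ if necessary, we assume that $\lambda$ is the
supremum of the levels. Put $\sigma=\sigma_\lambda$.

If $(w,s)\in W$ and $s>\lambda$, then $M$ contains a point $(w,s_1)$ with
$s_1>s$. Any other point $(w,s_2)\in M$ has $s_2\leq2\lambda-s_1<2\lambda-s$. So
the segment from $(w,s)$ to $(w,2\lambda-s)$ misses $M$, and
\begin{equation}\label{incl}
\sigma(W)\cap\{s<\lambda\}\subset W .
\end{equation}
Let $N$ point into $W$, and consider the set
$$
S=\{q\in M^\circ:\ \sigma(q)\in M^\circ,\ d\sigma(N(q))=N(\sigma(q))\}.
$$
It is $\sigma$-invariant and, by (i), closed in $M^\circ$.

The set $S$ is nonempty. If $\lambda=0$, let $p,q$ be any chord with ends in
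$M^\circ$. If $\lambda>0$, let $p,q$ be a limit of chords whose levels tend to
$\lambda$. In either case $p=\sigma(q)$, and $\partial_s$ is tangent to $M$ at
$q$ if $p=q$. By (ii), $p$ and $q$ lie in $M^\circ$. If $p=q$, then $d\sigma$
fixes $N(q)$, so $q\in S$. Otherwise we may assume $s(q)<\lambda$. Then
\eqref{incl} shows that $\sigma(W)$ and $W$ have the same inner normal at their
common boundary point $q$, so again $q\in S$.

The set $S$ is open. Let $q\in S$; we may assume $s(q)\leq\lambda$. The surfaces
$M$ and $\sigma(M)$ have the same normal at $q$ and the same mean curvature. By
\eqref{incl}, near $q$ one lies on one side of the other in $\{s\leq\lambda\}$.
They therefore coincide near $q$: by the strong maximum principle if
$s(q)<\lambda$, and by Hopf's boundary lemma and symmetry if $s(q)=\lambda$.

Thus $S=M^\circ$ and $\sigma_\lambda(M)=M$. The compact set $\partial M$ is
invariant under both $\sigma_0$ and $\sigma_\lambda$, so $\lambda=0$. \qed

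\begin{theorem}[\cite{NSST}, Theorem 3.1]\label{two}
Let $a>0$ and $C_{\pm a}=C\times\{\pm a\}$. A compact embedded $H$-surface $M$
with $|H|\leq1/2$ and $\partial M=C_a\cup C_{-a}$ is invariant under reflection
in $\{t=0\}$. If $2a\geq\pi$, then $M^\circ\subset\{|t|<a\}$, and $M$ is
invariant under every reflection that preserves $C_a\cup C_{-a}$.
\end{theorem}

{\bf Proof.}
By Lemma \ref{cyl}, $M^\circ$ is a connected, properly embedded surface in
$\Omega\times\R$, so it divides $\Omega\times\R$ into two components. Near
$C\times\R$ the surface consists of two graphs. Hence one component, $U$,
contains the points above the upper graph and those below the lower one. The
other, $W$, contains the points between them. In particular $W$ is bounded, and
\begin{equation}\label{wall}
\ov U\ \text{ does not meet }\ C\times(-a,a).
\end{equation}
By Lemma \ref{cyl}, we may apply Lemma \ref{refl} with $s=t$ and $D=\Omega$.
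This gives the symmetry in $\{t=0\}$.

Assume now $2a\geq\pi$, and compute $H$ with the normal $N$ pointing into $U$.
We claim that $H\geq0$. Maximize $f=(\cos t)/y$ on the compact set
$\ov U\cap\{|t|\leq\pi/2\}$. As $M$ is connected, it meets $\{t=0\}$, so the
maximum is positive and is attained at a point $p$ with $|t|<\pi/2\leq a$. The
ambient gradient of $\log f$ is $-y\partial_y-\tan t\,\partial_t\neq0$. With
\eqref{wall}, this shows that $p\in M^\circ$ and that $N(p)$ is opposite to the
gradient, that is, $n=\cos t$ and $\nu=\sin t$ at $p$. By \eqref{lap}, at this
point
$$
0\geq\Delta\log f=(n^2+\nu^2-2Hn)-\frac{1-\nu^2}{\cos^2t}-2H\nu\tan t
=-\frac{2H}{\cos t},
$$
which proves the claim.

Consequently $t$ is subharmonic wherever $\nu>0$. If the maximum of $t$ on $M$
were attained at an interior point, the vertical ray above that point would lie
in $U$. Then $\nu=1$ there, and $t$ would be constant nearby. By connectedness
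$t$ would be constant, which is false. So $t<a$ on $M^\circ$. As $\nu>0$ on the
upper graph, Hopf's boundary lemma shows that the tangent planes of $M$ along
$C_a$ are not horizontal. By symmetry, $t>-a$ on $M^\circ$, and the tangent
planes along $C_{-a}$ are not horizontal either.

Any other reflection preserving $\partial M$ has as mirror a vertical plane over
an axis of symmetry of $C$. Choose the model so that this axis is $\{|z|=1\}$.
We apply Lemma \ref{refl} with $s=\log|z|$, $D=(0,\pi)\times(-a,a)$ and the
bounded set $U\cap\{|t|<a\}$. Condition (i) follows from \eqref{wall} and from
$M^\circ\subset\{|t|<a\}$. A line through a point of $\partial M$ is a Euclidean
ray in a slice $\{t=\pm a\}$, and this slice meets $M$ only along $C_{\pm a}$.
Since $C$ is strictly convex and symmetric, the ray meets it either at one point
with $s=0$, or transversally at two points with opposite values of $s$. In the
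second case the ray is also transverse to $M$, whose tangent plane is not
horizontal. So (ii) holds, and $M$ is symmetric in the vertical plane. \qed

\begin{remark}
{\rm The statement in \cite{NSST} says that $M$ inherits the symmetries of
$C_a\cup C_{-a}$. What is proved there, as here, is invariance under
reflections. These generate all the isometries of $C_a\cup C_{-a}$, unless $C$
has a rotational symmetry but no axis. Neither proof says anything about the
rotations of such a curve. Connectedness, which is implicit in \cite{NSST}, is
needed to exclude a pair of disjoint caps.}
\end{remark}

\begin{corollary}[\cite{NSST}, Corollary 3.1]
In Theorem \ref{two}, suppose that $C$ is a circle and $2a\geq\pi$. Then $M$
lies on a complete embedded rotational $H$-annulus.
\end{corollary}

{\bf Proof.}
The reflections in the vertical planes through the center of $C$ generate the
rotations, so $M$ is rotational. Being connected with two boundary circles, it
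is generated by an arc that misses the axis. The reflection in $\{t=0\}$
exchanges the ends of this arc, so the arc meets $\{t=0\}$ once, orthogonally.
The axis lies in $U$, so at that point $N$ is directed towards the axis. We have
seen that $H\geq0$ for this normal, and Proposition \ref{rot}(b) applies. \qed

\section{Appendix: The rotational surfaces spanning circles}

Let $\rho$ be the distance to a vertical axis. The surfaces below are well known
(see the Appendix of \cite{NSST}). We need them only to identify $M$ once it is
known to be rotational.

\begin{proposition}\label{rot}
Let $0\leq H\leq1/2$.
\begin{enumerate}
\item[(a)] A radial solution of $\dv Tu=2H$ on a disk extends to a radial
solution on $\hd$.
\item[(b)] A rotational $H$-surface with $N=-\partial_\rho$ along a circle
$\rho=\rho_0>0$ extends to a complete embedded rotational annulus.
\end{enumerate}
\end{proposition}

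{\bf Proof.}
(a) The divergence theorem on concentric disks gives
$u'/\sqrt{1+u'^2}=2H\tanh(\rho/2)$. The right side is less than one, so this
equation defines $u$ for all $\rho\geq0$.

(b) Parametrized by arclength, the generating curve solves
$$
\rho'=\cos\theta,\qquad t'=\sin\theta,\qquad\theta'=2H-\coth\rho\,\sin\theta,
$$
with $\rho=\rho_0$ and $\theta=\pi/2$ initially. Along the maximal solution,
differentiation shows that
$$
\sinh\rho\,\sin\theta-2H\cosh\rho=\sinh\rho_0-2H\cosh\rho_0 .
$$
Since $\sinh\rho-2H\cosh\rho$ is strictly increasing, this forces
$\rho\geq\rho_0$, and then $\sin\theta>0$. By the first inequality the system
has bounded right side, so the curve is complete. By the second, $t$ is strictly
increasing, so the curve is embedded. \qed

\end{document}
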